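# Circle fibers and the Reidemeister–Turaev torsion of plumbings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Némethi and Nicolaescu expressed the sign-refined Reidemeister–Turaev torsion of a negative definite plumbed rational homology sphere as a regularized product over the vertices of the graph. We derive their formula, for all $spin^c$ structures and all non-trivial characters, directly from the Morse-theoretic definition of the torsion. The product, its regularization and its sign are read from a single determinant. The proof needs no surgery formula, link polynomial, quadratic function or gauge theory.

## 1 Introduction

The purpose of this note is to give a short proof of the formula which computes the torsion of a singularity link from its graph. We begin with the notation needed to state it.

Let $M$ be an oriented rational homology sphere given by a connected negative definite plumbing graph $\Gamma$. Thus $\Gamma$ is a tree, and all its vertices have genus zero. Write $\mathcal V$ for the set of vertices, $I$ for the intersection matrix, $e_v=I_{vv}$, and $\delta_v$ for the degree of $v$. The classes $g_v$ of the oriented circle fibers generate $H=H_1(M,\mathbb Z)$. Every $spin^c$ structure is of the form $\sigma=h_\sigma\cdot\sigma_{can}$ for a unique $h_\sigma\in H$, where $\sigma_{can}$ is the canonical structure (see 2.1). The torsion $\mathcal T_{M,\sigma}\in\mathbb Q[H]$ has Fourier transform
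$$\hat{\mathcal T}_{M,\sigma}(\chi)=\sum_{h\in H}\mathcal T_{M,\sigma}(h)\,\bar\chi(h),\qquad \chi\in\operatorname{Hom}(H,U(1)).$$

In [10], Némethi and Nicolaescu conjectured a relation between the geometric genus of a normal surface singularity and the Seiberg–Witten invariant of its link. The conjecture fails in its original generality [8], but holds for all splice-quotient singularities (see [1]). The principal theorem of [10], on which [1] also relies, is the following formula. (For the normalization, see 3.3.)

**Main Theorem** [10, Theorem 5.7]. *Let $\chi$ be a non-trivial character of $H$, and let $r$ be a vertex with $\chi(g_r)\ne1$. Choose $w\in\mathbb Z^{\mathcal V}$ and an integer $m>0$ such that*
$$(Iw)_r=-m,\qquad (Iw)_v=0\quad\text{for } v\neq r.\tag{1}$$
*Then the following limit exists, and for every $spin^c$ structure $\sigma$*
$$\hat{\mathcal T}_{M,\sigma}(\chi)=\bar\chi(h_\sigma)\cdot\lim_{t\to1}\ \prod_{v\in\mathcal V}\bigl(t^{w_v}\chi(g_v)-1\bigr)^{\delta_v-2}.\tag{2}$$

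In particular, the limit does not depend on $r$ or $w$. If $\chi(g_v)\neq1$ whenever $\delta_v\ne2$, one can simply put $t=1$.

The proof in [10, Appendix A] first obtains (2) up to a unit, from Turaev's surgery formulae and the Alexander–Conway polynomial of a surgery link. It then finds the unit by computing the torsion modulo $\mathbb Z$ and comparing quadratic functions. This second step uses Turaev's structure theorem for knot exteriors, the identification of the torsion with the Seiberg–Witten invariant, and the Atiyah–Patodi–Singer theorem.

A purely topological route is also available. One combines Turaev's refined surgery formula [13] with the Conway function of the link and the Deloup–Massuyeau comparison of charges and Chern vectors [3]. See [2, Appendix A] for the resulting formula for plumbings. On this route the sign and the $spin^c$ structure are supplied by those general theorems.

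Here we compute on $M$ itself. The structure $\sigma_{can}$ is represented by a vector field running along the fibers. A function invariant under this field gives a cell decomposition whose cells come in pairs, one pair for each critical fiber. The torsion is then essentially one determinant $\Delta(\psi)$, which is a polynomial in a character $\psi$ of the complement of a fiber. For generic $\psi$ the computation is triangular and gives the product. Letting $\psi$ tend to $\chi$ gives the limit, and letting $\psi$ tend to $1$ gives the sign.

Several ingredients have earlier sources.

- Fried [5, Theorem 3.1] expressed the unrefined torsion as a product over the closed orbits of a non-singular Morse–Smale flow. Replacing a closed orbit by two rest points is a standard device, see Franks [4].
- Turaev [14] gives the torsion of the fiber field of a circle bundle, up to sign. Koda [7] gives an algorithm for Seifert fibrations.
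- The deformation of $\chi$ by the weights $w$, and the idea of detecting a sign by positivity at the trivial character, appear in [10, A.4 and A.10].

No result of these papers is assumed in the proof. From the theory of torsion we use only the definition, in the Morse-theoretic form of Hutchings–Lee [6] and Massuyeau [9].

Sections 2 and 3 describe the vector field and recall the definitions. Section 4 constructs the cells, and Section 5 proves the theorem. Appendix A treats the two complements on the choice of weights which accompany the theorem in [10].

## 2 The plumbing and its canonical vector field

**2.1 Definitions.** For each $v$ take a Hermitian holomorphic line bundle of degree $e_v$ over $E_v=\mathbb P^1$. For the edges at $v$ choose disjoint coordinate discs $\{|z|<3\}$ in $E_v$. Over each disc choose a holomorphic fiber coordinate $z'$, and take the metric there to be $|z'|$. Glue the bundles along the edges by exchanging $z$ and $z'$.

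Let $N$ be the union of the unit disc bundles. Near a plumbing point it is given by $\min(|z|,|z'|)\le 1$. We smooth it by rounding the corner $(1,1)$ in the $(|z|,|z'|)$–quadrant. Then $M=\partial N$, $H_1(N,\mathbb Z)=0$, and the curves $E_v$ form a basis of $H_2(N,\mathbb Z)$ with intersection matrix $I$.

The complex structure $J$ of $N$ satisfies $c_1(N)\cdot E_v=e_v+2$. By definition, $\sigma_{can}$ is the restriction to $M$ of the unique $spin^c$ structure on $N$ with this Chern class. Hence it is induced by $J$.

Let $\Sigma_v$ be $E_v$ with the $\delta_v$ discs $\{|z|<2\}$ removed. The manifold $M$ consists of the circle bundles $M_v\to\Sigma_v$ and one *neck* $T^2\times[0,1]$ for each edge. On each torus of a neck, $|z|$ and $|z'|$ are constant.

**2.2 The vector field $R$.** Let $\nu$ be an outward vector field along $M$ which is the unit radial field of the fibers on each $M_v$, and a combination of $\partial/\partial|z|$ and $\partial/\partial|z'|$ on each neck. Set $R=J\nu$. This field has no zeros. It generates the rotation of the fibers on $M_v$, and it is tangent to the tori on the necks.

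Any nowhere zero vector field $u$ on $M$ reduces the structure group of $TM$ to $U(1)$. The inclusion $U(1)\oplus 1\subset U(2)=Spin^c(3)$ then defines a $spin^c$ structure $\sigma(u)$, see [13, 1.9].

**2.3 Lemma.** $\sigma(R)=\sigma_{can}$.

*Proof.* Put $\xi=TM\cap J(TM)$. Then $TN|_M=\mathbb C\nu\oplus\xi$ as complex bundles, and $TM=\mathbb R R\oplus\xi$ as oriented bundles. So both structures are obtained from the $U(1)$–bundle of $\xi$ by a lift of $U(1)\subset SO(3)$ to $Spin^c(3)$ whose determinant is the identity character. There is only one such lift, since two lifts differ by a character of $U(1)$ and their determinants differ by its square. ∎

**2.4 The weights as linking numbers.** Fix $r,w,m$ satisfying (1). Let $K$ be a fiber in the interior of $M_r$, let $Y$ be the complement of a thin open fibered tube around $K$, and put $G=H_1(Y,\mathbb Z)$. We keep the notation $g_v$ for the fiber classes in $G$. Let $\mu\in G$ be the boundary of a meridian disc of the tube, the disc being oriented like the base $\Sigma_r$.

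**2.5 Lemma.** *All the $w_v$ are positive, and there is a homomorphism $\varphi\colon G\to\mathbb Z$ with $\varphi(g_v)=w_v$ and $\varphi(\mu)=m$.*

*Proof.* Write $w=w^+-w^-$, where $w^\pm\geq0$ have disjoint supports. In terms of the intersection form,
$$(w^-,w^-)=(w^+,w^-)+mw_r^-\ge0,$$
so $w^-=0$. If some $w_v$ were zero, then $(Iw)_v\le0$ would force $w$ to vanish at the neighbors of $v$, and hence everywhere. This contradicts $m>0$.

Let $D\subset N$ be the fiber disc bounded by $K$, and put $Z=mD+\sum_v w_vE_v$. By (1), $Z\cdot E_v=0$ for all $v$. A 1–cycle in $Y$ bounds a 2–chain $S$ in $N$, and $S\cdot Z$ therefore depends only on the class of the cycle in $G$. This defines $\varphi$. Taking for $S$ a fiber disc gives $\varphi(g_v)=w_v$. Taking the meridian disc, pushed into $N$, gives $\varphi(\mu)=m$. ∎

## 3 The Reidemeister–Turaev torsion

**3.1 The torsion of a complex.** We follow [13, 2.1]. Let $C$ be a finite-dimensional chain complex over a field, with bases $c_i$ of $C_i$ and sequences of cycles $h_i$ representing bases of $H_i(C)$. Choose sequences $b_i$ in $C_i$ such that $\partial b_i$ is a basis of $\partial C_i$. Then
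$$\tau(C)=(-1)^{n(C)}\prod_i\,[\partial b_{i+1},h_i,b_i\,/\,c_i]^{(-1)^{i+1}}\tag{3}$$
is independent of the $b_i$. Here $[\,\cdot\,/c_i]$ is the determinant in the basis $c_i$, and
$$n(C)=\sum_i\Bigl(\sum_{j\le i}\dim C_j\Bigr)\Bigl(\sum_{j\le i}\dim H_j(C)\Bigr).$$
If, for some sequences $b_i$, each $(\partial b_{i+1},b_i)$ is a basis of $C_i$, then $C$ is acyclic and these sequences may be used in (3).

**3.2 The torsion of $M$.** Let $X$ be the gradient of a Morse function on $M$, standard near the critical points and satisfying Smale's transversality condition. The descending manifolds are the cells of a decomposition of $M$. We denote a cell and its critical point by the same letter.

Order and orient the cells. This gives a basis of the real cellular complex $C^{\mathbb R}(M)$, whose homology we base by $[pt]$ and $[M]$. Next, lift each cell to the maximal abelian cover. Substituting $h\mapsto\chi(h)^{-1}$ in the cellular complex of the cover gives a based complex $C^\chi(M)$ over $\mathbb C$. We put $\tau(C^\chi(M))=0$ if it is not acyclic. The lifts determine a $spin^c$ structure $\sigma$, and Turaev's definition [12] reads
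$$\hat{\mathcal T}_{M,\sigma}(\chi)=\operatorname{sign}\tau\bigl(C^{\mathbb R}(M)\bigr)\cdot\tau\bigl(C^\chi(M)\bigr),\qquad \mathcal T_{M,h\cdot\sigma}=h\,\mathcal T_{M,\sigma}.\tag{4}$$

The structure $\sigma$ is found by the following rule ([6], [9, Lemmas 2.1 and 2.2]). Take a 1–chain in the cover whose boundary is the sum of the lifted critical points with signs $(-1)^{\rm index}$. If its projection lies in a ball $B\subset M$, then $\sigma=\sigma(u')$ for any nowhere zero field $u'$ which equals $X$ outside $B$. We need only this special case:

> $(*)$ *Suppose the critical points are the ends of disjoint embedded arcs, each joining points of consecutive indices. Let $u$ be a nowhere zero field such that, off these arcs, $X$ is never a negative multiple of $u$. Lift each arc arbitrarily, and lift its two cells with it. Then $\sigma=\sigma(u)$.*

Indeed, the lifted arcs, suitably oriented, form a chain as in the rule, and the arcs lie in the interior of some ball $B$. Let $\beta\colon M\to[0,1]$ be supported in $B$ and equal to $1$ near the arcs. Then $u'=\beta u+(1-\beta)X$ equals $X$ outside $B$, and the linear homotopy from $u'$ to $u$ has no zeros.

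**3.3 Remark.** Formula (2) is normalized according to (4), as it is in [1, 3.4]. In [10] the left side is printed with $\bar\chi$ in place of $\chi$. That version corresponds to attaching the opposite vector field to each $spin^c$ structure, which conjugates the torsion by Turaev's duality formula [14]. The two versions are thus equivalent, and the coefficient $\mathcal T_{M,\sigma}(1)$ is the same in both.

## 4 A cell decomposition adapted to the fibers

**4.1 An invariant function.** Regard $r$ as the root of $\Gamma$, and let $d(v)$ be the distance from $v$ to $r$. Call a boundary circle of $\Sigma_v$ *upper* if its edge leads towards $r$, and *lower* otherwise. One obtains $\Sigma_v$ from collars of its lower circles by adding a disc and joining each collar to that disc by a band. For $v=r$, one then caps off with a second disc.

Choose a corresponding Morse function $\Sigma_v\to[-2d(v),\,1-2d(v)]$, taking the two extreme values on the lower and upper circles respectively. Pull these functions back to the $M_v$. Extend them over the necks without critical points, keeping them constant on the tori. We obtain a function $f$ on $M$ with $df(R)=0$.

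The critical set of $f$ consists of finitely many fibers $O$, and we arrange that their critical values are distinct. Let $i(O)\in\{0,1,2\}$ be the index of the corresponding point of the base. Then
$$\sum_{O\subset M_v}(-1)^{i(O)}=2-\delta_v.\tag{5}$$
Exactly one critical fiber has index $2$, and it lies in $M_r$. We take it as the fiber $K$ of 2.4, with $Y$ a sublevel set of $f$. Let $A$ be the critical fiber of index $0$ in $M_r$.

**4.2 Two cells for each critical fiber.** Around each $O$ choose a thin tube with coordinates $(\theta,x)\in(\mathbb R/2\pi\mathbb Z)\times D^2$, in which
$$R=\partial/\partial\theta,\qquad f=f(O)+\tfrac12(\pm x_1^2\pm x_2^2).$$
Take a metric on $M$ which equals $d\theta^2+dx^2$ on the tubes. Let $\rho(x)\geq 0$ be a cut-off function equal to $1$ near $x=0$. Let $\kappa(\theta)$ be a function on the circle whose only critical points are a minimum at $0$ and a maximum at $\pi$, with $\kappa''=\pm1$ near them. On the tubes set
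$$X=\nabla f+\rho\,\kappa'R,\qquad F=f+\eta\,\rho\,\kappa ,$$
and elsewhere set $X=\nabla f$ and $F=f$. The zeros of $X$ are the points $p_O=(0,0)$ and $q_O=(-\pi,0)$.

Fix $\eta>0$ small. On the tubes,
$$dF(X)=|\nabla f|^2+\eta\,\kappa\, d\rho(\nabla f)+\eta\,(\rho\kappa')^2.$$
Since $|\nabla f|$ is bounded away from zero on the support of $d\rho$, we have $dF(X)>0$ away from the zeros of $X$. Near the zeros, $X$ is the Euclidean gradient of $F$ in the coordinates $(\sqrt\eta\,\theta,x)$. So $X$ is the gradient of the Morse function $F$ for a suitable metric, and $p_O$, $q_O$ have indices $i(O)$, $i(O)+1$. Moreover,
$$df(X)>0\quad\text{off the critical fibers.}\tag{6}$$

By (6), the only trajectories from $p_O$ to $q_O$ are the two halves of $O$. Transversality holds along them, because $X$ is a product near $O$. For the other pairs of critical points we achieve transversality in the usual way [11], by isotopies of regular level surfaces of $f$ disjoint from the tubes. This preserves (6).

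Since $df(R)=0$, (6) shows that $X$ can be a negative multiple of $R$ only on the arcs
$$\gamma_O=\{-\pi\le\theta\le0,\ x=0\}.$$
We lift the two cells of $O$ together with $\gamma_O$. By $(*)$ and Lemma 2.3, **these lifts represent $\sigma_{can}$.**

**4.3 The boundary operator.** Near $O$, the lifted cells are
$$p_O=\{0\}\times D^-,\qquad q_O=(-2\pi,0)\times D^-,$$
where $D^-$ is the descending disc in the base. Orient $D^-$ and give both cells the product orientation. We orient $D^-$ positively when it is a point, and like $\Sigma_r$ when $O=K$. Then the only 3–cell, $q_K$, represents $[M]$.

Let $g_O$ be the class of $O$, so that $g_O=g_v$ if $O\subset M_v$. It acts by $\theta\mapsto\theta+2\pi$. The two ends of the interval $(-2\pi,0)$, together with (6), give
$$\partial q_O=(1-g_O^{-1})\,p_O+\bigl(\text{cells of fibers } O' \text{ with } f(O')<f(O)\bigr).\tag{7}$$
For $O=A$ there are no further terms, since the closure of $q_A$ is $A$.

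By (6), all the cells except $p_K$ and $q_K$ lie in $Y$, and they form a subcomplex. We first lift their arcs to the maximal abelian cover of $Y$, and use the images of these lifts for $M$. This gives a based complex $C(Y)$ over $\mathbb Z[G]$ in which (7) still holds.

For $\psi\in\operatorname{Hom}(G,\mathbb C^*)$, let $C^\psi(Y)$ be obtained by substituting $g\mapsto\psi(g)^{-1}$. We regard characters $\chi$ of $H$ also as characters of $G$. Then $C^\chi(Y)$ is a subcomplex of $C^\chi(M)$.

## 5 The proof of the Main Theorem

**5.1 The determinant $\Delta$.** Order the cells of $M$ so that
$$c_0=(p_A,o_1,\dots,o_l),\qquad c_2=(p_K,y_1,\dots,y_k),\qquad c_3=(q_K),$$
with $c_1$ in any order. The Euler characteristic of $M$ is zero, so $c_1$ has $k+l+1$ elements.

The 1–skeleton is connected. Lifting an edge path from $p_A$ to $o_j$ gives a chain $s_j\in C_1(Y)$ with $\partial s_j=o_j-a_jp_A$ for some $a_j\in G$. Write $y=(y_1,\dots,y_k)$ and $s=(s_1,\dots,s_l)$, and define
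$$\Delta(\psi)=[\partial y,\,q_A,\,s\ /\ c_1],\quad\text{computed in } C^\psi(Y).$$
This is a polynomial in values of $\psi$, so it is continuous in $\psi$. In degree $0$ we have
$$[\partial q_A,\partial s\,/\,c_0]=1-\psi(g_r).\tag{8}$$

**5.2 Proposition.**

(a) *If $\chi$ is a character of $H$ with $\chi(g_r)\neq1$, then*
$$\tau\bigl(C^\chi(M)\bigr)=\frac{\Delta(\chi)}{(1-\chi(g_r))^2}.$$

(b) *The real torsion is*
$$\tau\bigl(C^{\mathbb R}(M)\bigr)=\frac m{w_r}\,\Delta(1).$$

(c) *There is a sign $\varepsilon=\pm1$ such that, for every $\psi\in\operatorname{Hom}(G,\mathbb C^*)$ with all $\psi(g_v)\ne1$,*
$$\frac{\Delta(\psi)}{(1-\psi(g_r))^2}=\varepsilon\prod_{v\in\mathcal V}\bigl(\psi(g_v)-1\bigr)^{\delta_v-2}.$$

*Proof.* (a) Take $b_1=(q_A,s)$, $b_2=y$ and $b_3=(q_K)$. By (8) and (7), the determinants in degrees $0,1,2,3$ are
$$1-\chi(g_r),\qquad\Delta(\chi),\qquad1-\chi(g_r),\qquad1.$$
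If $\Delta(\chi)\neq0$, the complex is acyclic and (3) gives the claim.

Conversely, suppose the complex is acyclic. Then $\partial y$ is a basis of the 1–cycles, because $(\partial q_K,y)$ is a basis in degree $2$. By (8), $(q_A,s)$ completes it to a basis in degree $1$, so $\Delta(\chi)\ne0$. Hence both sides vanish when $\Delta(\chi)=0$.

(b) Since $M$ is a rational homology sphere, we may take $h_0=(p_A)$, $b_1=s$, $b_2=(p_K,y)$ and $h_3=(q_K)$. The determinant is $(-1)^l$ in degree $0$, and $1$ in degrees $2$ and $3$.

For degree $1$, write the real cycle $q_A$ as a boundary:
$$q_A=\lambda\,\partial p_K+\sum_j\lambda_j\,\partial y_j.$$
The cell $p_K$ meets the tube $M\setminus Y$ in a meridian disc, and the cells $y_j$ lie in $Y$. So in $H_1(Y,\mathbb R)$ this equation reads $g_r=\lambda\mu$. Lemma 2.5 gives $\lambda=w_r/m$, and therefore
$$[\partial p_K,\partial y,s\,/\,c_1]=\frac m{w_r}\,[q_A,\partial y,s\,/\,c_1]=(-1)^k\frac m{w_r}\,\Delta(1).$$
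Finally, modulo $2$,
$$n\bigl(C^{\mathbb R}(M)\bigr)\equiv3\dim C_0+2\dim C_1+\dim C_2\equiv k+l.$$
So the signs in (3) cancel.

(c) We compute $\tau(C^\psi(Y))$ in two ways. First let $b_i$ consist of all the cells $q_O$ of dimension $i$, with $O\ne K$. Up to a permutation independent of $\psi$, the sequence $(\partial b_{i+1},b_i)$ is obtained from the cell basis by replacing each $p_O$ with $\partial q_O$.

When the cells are ordered by the value of $f$, (7) shows that the matrix of this replacement is triangular. Its diagonal entry is $1-\psi(g_O)$ at $p_O$, and $1$ at $q_O$. Hence $C^\psi(Y)$ is acyclic. With $\varepsilon$ the product of the signs of the permutations, (5) gives
$$\tau\bigl(C^\psi(Y)\bigr)=\varepsilon\prod_{O\ne K}\bigl(1-\psi(g_O)\bigr)^{(-1)^{i(O)+1}}
=\varepsilon\,\bigl(1-\psi(g_r)\bigr)\prod_v\bigl(1-\psi(g_v)\bigr)^{\delta_v-2}.$$

Next take $b_1=(q_A,s)$ and $b_2=y$. By (8), the same torsion equals $\Delta(\psi)/(1-\psi(g_r))$. Comparing the two expressions proves (c), since $\sum_v(\delta_v-2)=-2$ is even. ∎

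**5.3 The end of the proof.** Apply 5.2(c) to the characters $\psi(g)=t^{\varphi(g)}\chi(g)$. This is allowed for all $t\ne1$ close to $1$, because every $w_v$ is non-zero. By the continuity of $\Delta$ and 5.2(a), the limit in (2) exists and
$$\tau\bigl(C^\chi(M)\bigr)=\varepsilon\,\lim_{t\to1}\prod_v\bigl(t^{w_v}\chi(g_v)-1\bigr)^{\delta_v-2}.$$

Now apply 5.2(c) to $\psi(g)=t^{\varphi(g)}$. Since $\sum_v(\delta_v-2)=-2$, we get
$$\Delta(1)=\varepsilon\,\lim_{t\to1}\,(t^{w_r}-1)^2\prod_v(t^{w_v}-1)^{\delta_v-2}=\varepsilon\,w_r^2\prod_vw_v^{\delta_v-2}.$$
The weights and $m$ are positive, so 5.2(b) gives $\operatorname{sign}\tau(C^{\mathbb R}(M))=\varepsilon$.

The two factors $\varepsilon$ cancel in (4). By 4.2, this proves (2) for $\sigma_{can}$. Replacing $\sigma_{can}$ by $h_\sigma\cdot\sigma_{can}$ multiplies the torsion by $h_\sigma$, and so multiplies its Fourier transform by $\bar\chi(h_\sigma)$. ∎

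## Appendix A Other choices of the weights

The Main Theorem is now proved. In [10, Lemma A.7] it is also shown that the limit is finite for an arbitrary root, and that the formula stays valid for some further roots. For completeness we give a condensed version of that elementary argument.

**A.1 Lemma.** *Let $\chi\neq1$, let $r$ be any vertex, and let $w$ satisfy (1).*

(a) *The limit in (2) exists and is finite.*

(b) *Formula (2) holds if $r$ has a neighbor $u$ with $\chi(g_u)\ne1$.*

*Proof.* (a) Let $S$ be a connected component of the subgraph spanned by the vertices with $\chi(g_v)=1$. Since $\chi\ne1$, some edge leaves $S$, say at $v\in S$. In $H=\operatorname{coker}I$ we have the relation $g_v^{e_v}\prod_{v'}g_{v'}=1$, where $v'$ runs over the neighbors of $v$. Applying $\chi$ shows that a second edge leaves $S$ at $v$. As $S$ is a tree,
$$n_S:=\sum_{v\in S}(\delta_v-2)=\#\{\text{edges leaving }S\}-2\ \ge\ 0 .$$
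The product of the factors indexed by $S$ tends to $0$ if $n_S>0$, and to $\prod_{v\in S}w_v^{\delta_v-2}$ if $n_S=0$. The factors with $\chi(g_v)\neq1$ are regular at $t=1$. This proves (a). It also shows that the limit depends on $w$ only through the ratios of the weights within each $S$.

(b) Let $w'$ be a weight vector for the root $u$. Removing the edge $ru$ splits $\Gamma$ into two trees, and each $S$ lies in one of them. On the tree containing $r$, both $w$ and $w'$ satisfy the homogeneous equations of (1) at every vertex other than $r$. The principal submatrices of $I$ are invertible, so these equations determine a solution on that tree linearly from its value at $r$. Thus $w$ and $w'$ are proportional there. The same argument applies to the tree containing $u$. The two limits therefore agree, and the Main Theorem applies to $u$. ∎
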